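\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\BP}{\mathrm{BP}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Xg}{\mathfrak{X}}
\newcommand{\Zg}{\mathfrak{Z}}
\newcommand{\Ug}{\mathfrak{U}}
\newcommand{\Gh}{\mathcal{G}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Fsum}{\sideset{}{^F}\sum}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Landweber exact algebras]{A short proof of Naumann's theorem on Landweber exact algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of N.~Naumann's theorem that the stack attached to a Landweber exact $\BP_*/I_n$-algebra depends only on its height. It uses one embedding of comodules and the formula for the right unit, and needs neither Lazard's classification of formal group laws nor Landweber's structure theorems. For ungraded algebras and strict isomorphisms the theorem requires an extra hypothesis, which we determine exactly.
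\end{abstract}

\maketitle

\section{Introduction}

The work of D.~Quillen \cite{Q} allows one to regard $\BP_*\BP$-comodules as sheaves on a moduli space of formal groups, and the change of rings theorems of chromatic homotopy theory reflect the filtration of this space by height. M.~Hovey and N.~Strickland proved that graded Landweber exact $\BP_*$-algebras of equal height have equivalent categories of comodules, \cite{HS}, Theorem 4.2. The main result of N.~Naumann's paper, \cite{N}, Theorem 26, explains this geometrically. Let $\Zg^n$ be the stack associated with $(A,\Gamma):=(\BP_*/I_n,\BP_*\BP/I_n)$ and let $R$ be a Landweber exact $A$-algebra of height $N$. The assertion is that the Hopf algebroid induced on $R$ presents the open substack of $\Zg^n$ on which the height is at most $N$.

The difficulty is to show that $\Spec(R)$ reaches every point of that substack. Naumann uses Landweber's regularity criterion to find a geometric point of $\Spec(R)$ of each height between $n$ and $N$, and then applies Lazard's theorem \cite{La} that laws of equal height over an algebraically closed field are isomorphic. The treatment of S.~Hollander \cite{Hol} also takes Lazard's theorem as input. Hovey and Strickland instead classify torsion theories of comodules, using Landweber's filtration theorem and his results on the existence of primitives.

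None of these results is needed below. A point $A\to K$ with values in a field is reached if and only if the ring $K\otimes_A\Gamma\otimes_AR$ is non-zero. If $K$ has height $h$ and we allow all isomorphisms of formal group laws, then the formula for the right unit shows that $A/I_h$ is a subcomodule of $K\otimes_A\Gamma$. Exactness of $-\otimes_AR$ now gives an embedding of rings
\[ R/I_hR\ \hookrightarrow\ K\otimes_A\Gamma\otimes_AR, \]
and the left hand side is non-zero exactly for $h\le N$. This is the whole proof. It treats all $n$ and $N$ at once, including $N=\infty$.

The statement needs one correction. In the arXiv version of \cite{N}, to which we refer throughout, $R$ is ungraded and $\Gamma$ classifies \emph{strict} isomorphisms. With these two conventions together the theorem is false, see Remark \ref{counter}. Theorem \ref{main} proves it for every graded $R$ with strict isomorphisms, as in \cite{HS}, and for every $R$ with arbitrary isomorphisms, that is, for the stack of formal groups itself. Under the literal conventions of \cite{N} it gives a necessary and sufficient condition on $R$ for the conclusion to hold.

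The paper is organised as follows. Section \ref{prelim} fixes notation. Section \ref{image} finds the image of a Landweber exact algebra over any flat Hopf algebroid. Section \ref{height} contains the one computation with formal group laws, the theorem and its consequences.

Several ingredients are borrowed. The flatness assertion in Proposition \ref{criterion} is \cite{HS}, Lemma 2.2 and Corollary 2.3. Testing whether $R$ kills a comodule on the subcomodule generated by a primitive is an idea of \cite{HS}, section 3, and the closest precedent for our argument is the discussion of infinite height in \cite{Hov}, section 2. What we add is that it suffices to test the single comodule $K\otimes_A\Gamma$, in which the primitive is $1$ and its annihilator can be written down. The passage from primes to invariant primes goes back to \cite{L2}; see \cite{HM}, section 4 for its meaning on stacks. Proposition \ref{kernel} is a form of the invariant prime ideal theorem of J.~Morava and P.~Landweber \cite{L1}, and we prove it directly. The congruence (\ref{lead}) in its proof is classical and also underlies Lazard's theorem. There one has to solve the resulting equations, whereas we only need to see that a certain variable occurs.

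\section{Preliminaries on Hopf algebroids and stacks}\label{prelim}

In this section we collect the definitions; for Hopf algebroids see \cite{R}, Appendix A1. Rings are commutative. Comodules are right comodules, and they carry no grading unless we say so.

Let $(A,\Gamma)$ be a flat Hopf algebroid. In tensor products $A$ acts on $\Gamma$ from the left through $\eta_L$ and from the right through $\eta_R$. The ring $A$ is a comodule with coaction $\eta_R$. For an $A$-module $M$, the extended comodule $M\otimes_A\Gamma$ has coaction $1\otimes\Delta$, and it is an exact functor of $M$.

For a ring $B$, the homomorphisms $A\to B$ and $\Gamma\to B$ are the objects and morphisms of a groupoid $\Gh(B)$. Let $\Xg$ be the associated stack for the $fpqc$ topology, c.f.\ \cite{LM}, Lemme 3.2. Thus $\Gh(B)\to\Xg(B)$ is fully faithful, and each object of $\Xg(B)$ comes from $\Gh$ after a faithfully flat extension of $B$. We regard an $A$-algebra $B$ as an object of $\Xg(B)$.

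An $A$-algebra $R$ gives the induced Hopf algebroid $(R,\Gamma_R:=R\otimes_A\Gamma\otimes_AR)$, whose associated stack we denote by $\Xg_R$. The objects of its groupoid over $B$ are the maps $R\to B$, and the morphisms are those of $\Gh(B)$ between the composites $A\to R\to B$. Since morphisms in a stack form sheaves, $\Xg_R\to\Xg$ is fully faithful. Since objects glue, it identifies $\Xg_R$ with the substack of those objects of $\Xg$ which, after a faithfully flat extension, are isomorphic to one that factors through $R$.

\begin{defn}
i) An $A$-algebra $R$ is \emph{Landweber exact} if $M\mapsto M\otimes_AR$ is exact on $\Gamma$-comodules.

ii) For an $A$-algebra $K$ which is a field, $J_K\subseteq A$ is the kernel of the ring homomorphism
\[ \theta_K:A\longrightarrow K\otimes_A\Gamma,\qquad a\mapsto1\otimes\eta_R(a). \]
\end{defn}

As $\Delta(\eta_R(a))=1\otimes\eta_R(a)$, the map $\theta_K$ is also a morphism of comodules.

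\section{The image of a Landweber exact algebra}\label{image}

In this section $(A,\Gamma)$ is any flat Hopf algebroid. We show that the ideals $J_K$ decide which objects belong to $\Xg_R$.

\begin{prop}\label{criterion}
Let $R$ be a Landweber exact $A$-algebra. Then $(R,\Gamma_R)$ is flat, and an $A$-algebra $B$ lies in $\Xg_R$ if and only if $J_KR\neq R$ for every residue field $K$ of $B$.
\end{prop}

\begin{proof}
Put $C_B:=B\otimes_A\Gamma\otimes_AR$. The functor
\[ M\mapsto M\otimes_BC_B=(M\otimes_A\Gamma)\otimes_AR \]
on $B$-modules is a composite of two exact functors, so $C_B$ is flat over $B$. For $B=R$ this is the first assertion.

A map of $B$-algebras $C_B\to B'$ is the same as a map $R\to B'$ together with an isomorphism between the two resulting objects of $\Gh(B')$. Hence $B$ lies in $\Xg_R$ if and only if $C_B$ maps to some faithfully flat $B$-algebra $B'$. This happens if and only if $C_K=K\otimes_BC_B\ne0$ for all residue fields $K$ of $B$. Indeed, given $B'$, the ring $C_K$ maps to $K\otimes_BB'\neq0$; and if all $C_K$ are non-zero, then $C_B$ itself is faithfully flat.

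Finally, $\theta_K$ embeds the comodule $A/J_K$ into $K\otimes_A\Gamma$. Applying $-\otimes_AR$ gives an injective ring homomorphism $R/J_KR\hookrightarrow C_K$. So $C_K\ne0$ if and only if $J_KR\ne R$.
\end{proof}

\section{Landweber exactness and height}\label{height}

In this section we compute $J_K$ for formal group laws and deduce the theorem. Fix a prime $p$. We quote two standard facts from \cite{R}, A2.1.25--27 and A2.2.3--4.

\begin{itemize}
\item[a)] The ring $\BP_*=\Z_{(p)}[v_1,v_2,\ldots]$ carries the universal $p$-typical formal group law $F$. With Araki's generators and $v_0:=p$ one has $[p]_F(x)=\sum^F_{j\ge0}v_jx^{p^j}$.
\item[b)] The isomorphisms from $p$-typical laws to a given $p$-typical law $F$ are exactly the series $f(x)=\sum^F_{i\ge0}t_ix^{p^i}$ with $t_0$ a unit.
\end{itemize}

So all isomorphisms are classified by $\BP_*[t_0^{\pm1},t_1,\ldots]$, and the strict ones, for which $t_0=1$, by $\BP_*\BP=\BP_*[t_1,t_2,\ldots]$. In either ring write $v_j$ for $\eta_L(v_j)$ and $w_j$ for $\eta_R(v_j)$, and let $f:G\to F$ be the universal isomorphism. Since $f$ and $[p]_F$ are homomorphisms, the identity $f\circ[p]_G=[p]_F\circ f$ reads
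\begin{equation}\label{unit}
\Fsum_{i,j\ge0}t_iw_j^{p^i}x^{p^{i+j}}=\Fsum_{i,j\ge0}v_jt_i^{p^j}x^{p^{i+j}}.
\end{equation}
Let $I_h:=(v_0,\ldots,v_{h-1})$ for $0\le h\le\infty$. Comparing the terms of lowest order in (\ref{unit}) gives, for finite $h$,
\begin{equation}\label{low}
w_0\equiv\ldots\equiv w_{h-1}\equiv0,\qquad w_h\equiv v_ht_0^{p^h-1}\pmod{I_h}.
\end{equation}
In particular the ideals $I_h$ are invariant.

Now fix $0\le n<\infty$, put $A:=\BP_*/I_n$, and let
\[ \Gamma:=A[t_1,t_2,\ldots]\quad\text{or}\quad\Gamma:=A[t_0^{\pm1},t_1,t_2,\ldots]. \]
We call these the \emph{strict} and the \emph{non-strict} case, and read $t_0$ as $1$ in the former. In both cases $(A,\Gamma)$ is a flat Hopf algebroid, and we denote its stack by $\Zg^n$. Because $I_n$ is invariant, $\Gamma_R$ is the same whether we induce from $A$ or from $\BP_*$.

The \emph{height} of an $A$-algebra $R\ne0$ is $N:=\sup\{m\mid I_mR\ne R\}$, so that $n\le N\le\infty$. We have
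\begin{equation}\label{ht}
I_hR\neq R\iff h\le N\qquad(0\le h\le\infty),
\end{equation}
where for $h=\infty$ one notes that $1\in I_\infty R$ forces $1\in I_mR$ for some finite $m$. The height of a field is the least $h$ for which $v_h$ is non-zero in it, or $\infty$ if there is none.

As in \cite{N}, $\Zg^n\cap\Ug^{N+1}$ denotes the open substack of $\Zg^n$ complementary to the zero locus of $I_{N+1}$. For $N=\infty$ we take this symbol to mean $\Zg^n$. In either case, an $A$-algebra lies in $\Zg^n\cap\Ug^{N+1}$ if and only if all its residue fields have height at most $N$.

\subsection{The invariant ideal of a formal group law}

\begin{prop}\label{kernel}
Let the $A$-algebra $K$ be a field of height $h$. Then $J_K=I_hA$, with one exception: in the strict case, if $0<h<\infty$ and $v_h\in K$ is algebraic over $\F_p$ with minimal polynomial $g$, then $J_K=I_hA+(g(v_h))$.
\end{prop}

\begin{proof}
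By (\ref{low}) we have $I_hA\subseteq J_K$. This settles $h=\infty$, as $I_\infty$ is maximal. Let $h$ be finite. We work in $K\otimes_A\Gamma$, which is the union of the domains $S_k:=K[t_0^{\pm1},t_1,\ldots,t_k]$. Here $\theta_K$ sends $v_j$ to $w_j$, the terms of (\ref{unit}) with $j<h$ vanish, and $w_h=v_ht_0^{p^h-1}\in S_0$. We claim that for $k\ge1$
\begin{equation}\label{lead}
t_0w_{h+k}-\bigl(v_ht_k^{p^h}-w_h^{p^k}t_k\bigr)\in S_{k-1},
\end{equation}
and in particular $w_{h+k}\in S_k$.

To see this, compare the coefficients of $x^{p^{h+k}}$ in (\ref{unit}). As $F(y,z)\equiv y+z$ modulo $yz$, each of them is the ordinary sum of the coefficients of the terms with $i+j=h+k$, plus a polynomial over $K$ in the coefficients of the terms with $i+j<h+k$. By induction on $k$, all these coefficients lie in $S_{k-1}$, except for $t_0w_{h+k}$ and $t_kw_h^{p^k}$ on the left and $v_ht_k^{p^h}$ on the right. This proves (\ref{lead}).

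The expression in parentheses is a non-constant polynomial in $t_k$. For $h>0$ its leading coefficient is $v_h\ne0$, and for $h=0$ it equals $(p-p^{p^k})t_k$ and $K$ has characteristic $0$. So $w_{h+k}\in S_k$ is transcendental over $S_{k-1}$. Consequently $w_{h+1},w_{h+2},\ldots$ are algebraically independent over $S_0$.

Write $A/I_h=D[v_{h+1},v_{h+2},\ldots]$, where $D=\Z_{(p)}$ if $h=0$ and $D=\F_p[v_h]$ if $h>0$. By what we have shown, $J_K/I_hA$ is generated by the kernel of $\theta_K:D\to S_0$. For $h=0$ this map is injective. For $h>0$ it sends $v_h$ to $v_ht_0^{p^h-1}$, which is transcendental over $K$ in the non-strict case and is the element $v_h\in K$ in the strict case. The assertion follows.
\end{proof}

\subsection{The stack of a Landweber exact algebra}

We can now prove the theorem.

\begin{theorem}\label{main}
Let $n\ge0$ and let $R\ne0$ be a Landweber exact $\BP_*/I_n$-algebra of height $N\le\infty$. Then $(R,\Gamma_R)$ is a flat Hopf algebroid, and its associated stack $\Xg_R$ is a substack of $\Zg^n\cap\Ug^{N+1}$. The equality
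\[ \Xg_R=\Zg^n\cap\Ug^{N+1} \]
holds
\begin{itemize}
\item[i)] in the non-strict case, for every $R$;
\item[ii)] in the strict case, for every graded $\BP_*/I_n$-algebra $R$;
\item[iii)] in the strict case in general, if and only if $g(v_h)$ is a non-unit of $R/I_hR$ for all integers $h$ with $\max(n,1)\le h\le N$ and all irreducible $g\in\F_p[T]$ with $g(0)\ne0$.
\end{itemize}
\end{theorem}

\begin{proof}
Flatness is part of Proposition \ref{criterion}. Membership in a substack is a local condition, so it suffices to compare the two substacks of $\Zg^n$ on $A$-algebras $B$. By Proposition \ref{criterion} and (\ref{ht}), $B$ lies in $\Xg_R$, respectively in $\Zg^n\cap\Ug^{N+1}$, if and only if each residue field $K$ of $B$, of height $h$ say, satisfies
\[ J_KR\ne R,\qquad\text{respectively}\qquad I_hR\ne R. \]
Proposition \ref{kernel} therefore gives the inclusion and i). It also gives iii), because a minimal polynomial of $v_h\neq0$ has $g(0)\ne0$, and each pair $(h,g)$ in iii) arises from the field $K=\F_p[T]/(g)$ with $v_h\mapsto T$ and $v_j\mapsto0$ for $j\ne h$.

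For ii) we verify the condition in iii). By (\ref{low}), multiplication by $v_h$ is an injective endomorphism of the comodule $A/I_h$. By exactness it is injective on the non-zero graded ring $R/I_hR$. Let $r\ne0$ be an element of this ring with lowest and highest homogeneous components $r'$ and $r''$, and let $cT^d$ be the leading term of $g$. As $v_h$ has positive degree, $g(v_h)r$ has the non-zero components $g(0)r'$ and $cv_h^dr''$ in two different degrees. Hence $g(v_h)r\ne1$.
\end{proof}

\begin{remark}\label{counter}
Theorem 26 of \cite{N} asserts the equality in the strict case for all $R$, but the condition in iii) can fail. Let $n\ge1$ and
\[ R:=A[(v_n-1)^{-1}]. \]
This algebra is flat over $A$, hence Landweber exact, and has height $\infty$. Since $\eta_R(v_n)=\eta_L(v_n)$, the element $v_n$ is a global function on $\Zg^n$, and $\Xg_R$ misses the non-empty locus $v_n=1$. The two stacks are not even abstractly isomorphic. The global functions on $\Zg^n$ form a subring of $A$ and so have only finitely many units, while $v_n-1$ is a unit of infinite order on $\Xg_R$.

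The condition in iii) also fails for $R[v_n^{-1}]$, which has height $n$, and, when $n=0$, for $\BP_*[(v_1-1)^{-1}]$. The gap in the proof in \cite{N} is that the isomorphism supplied by Lazard's theorem need not be strict.
\end{remark}

\begin{remark}
The exactness hypotheses in Theorem \ref{main} include the usual ones.

1) Setting $t_0=1$ turns a comodule for the non-strict Hopf algebroid into one for the strict Hopf algebroid. So i) applies to every algebra that is Landweber exact in the sense of \cite{N}.

2) In ii) it is enough to assume exactness on graded comodules, as is done in \cite{HS}. For an ungraded $A$-module $M$, make $M[u^{\pm1}]$ a graded $A$-module by $|u|=1$ and $mu^i\cdot a=(ma)u^{i+|a|}$. For each graded $A$-module $P$ there is a natural isomorphism
\[ M[u^{\pm1}]\otimes_AP\simeq(M\otimes_AP)[u^{\pm1}],\qquad mu^i\otimes y\mapsto(m\otimes y)u^{i+|y|}. \]
Taking $P=\Gamma$ shows that $M\mapsto M[u^{\pm1}]$ is an exact functor from comodules to graded comodules. Taking $P=R$ then shows that exactness of $-\otimes_AR$ on graded comodules implies its exactness on all comodules.
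\end{remark}

\subsection{Change of rings}

We end with the standard application, due to \cite{HS} and \cite{N}.

\begin{cor}
Let $R$ and $S$ be non-zero Landweber exact $\BP_*/I_n$-algebras of the same height. In the strict case assume that both are graded or, more generally, that both satisfy the condition in Theorem \ref{main}, iii). Then the comodules over $(R,\Gamma_R)$ and over $(S,\Gamma_S)$ form equivalent tensor abelian categories, and $\Ext^*_{\Gamma_R}(R,R)\simeq\Ext^*_{\Gamma_S}(S,S)$.
\end{cor}

\begin{proof}
A $\Gamma_R$-comodule is an $R$-module with a descent datum along the faithfully flat morphism $\Spec(R)\to\Xg_R$. By descent, the comodules form the tensor category of quasi-coherent sheaves on $\Xg_R$. The same holds for $S$, and $\Xg_R=\Xg_S$ by Theorem \ref{main}.
\end{proof}

\end{document}
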